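# Gröbner fans over Noetherian rings: recursive regularity and Krull dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Markwig and Ren proved that the Gröbner fan of an $x$-homogeneous ideal of $R[[t]][x]$, with one local variable $t$, is a rational polyhedral fan. We extend this to every Noetherian ring $R$ and any number $m$ of local variables, and we determine how far these fans can be from normal fans of polyhedra. For $m\le3$ the fan is obtained by at most $\dim R+m+1$ rounds of regular subdivision, and this bound is optimal for every $R$. For $m\ge4$ there is a Gröbner fan with seven maximal cones and no nontrivial regular coarsening.

## 1. Introduction

Let $R\ne0$ be a commutative Noetherian ring and $S=R[[t_1,\dots,t_m]]$. Let $I\subset S[x_1,\dots,x_n]$ be an $x$-homogeneous ideal, and put $W=\mathbb R_{\le0}^m\times\mathbb R^n$. For $w=(u,v)\in W$, let $\operatorname{in}_wf$ be the sum of the terms of $f$ of maximal $w$-weight, and let $\operatorname{in}_wI=\langle \operatorname{in}_wf:f\in I\rangle\subset S[x]$. Write $w\sim w'$ if $\operatorname{in}_wI=\operatorname{in}_{w'}I$ and $u,u'$ have the same zero coordinates. The *Gröbner fan* $\Sigma(I)$ is the set of closures of the equivalence classes. A fan is *regular* if it is the normal fan of a polyhedron.

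### Previous results

- Over a field with $m=0$, the fan was introduced by Mora and Robbiano [MoR]. It is regular: it is the normal fan of the state polytope (Bayer–Morrison [BM], Sturmfels [St, Theorem 2.5]).
- For power series rings over a field, Assi, Castro-Jiménez and Granger [ACG] proved finiteness and convexity. Bahloul and Takayama [BT] proved the fan property.
- Markwig and Ren [MR] proved that $\Sigma(I)$ is a rational polyhedral fan when $m=1$ and linear equations over $R$ are solvable.
- Jensen [J] found an inhomogeneous ideal of $\mathbb Q[a,b,c,d]$ whose Gröbner fan for global orders is not regular.

Later work treats other ambient rings over fields, such as toric rings [AGM] and Tate algebras [VV]. I know of no earlier substitute for the state polytope theorem for the fans of [MR] or [BT], and of no earlier proof that those fans can fail to be regular.

### New results

**Theorem A.** For all $R,m,n$ and $I$, the set $\Sigma(I)$ is a finite rational polyhedral fan with support $W$. The relative interiors of its cones, including the cones in the boundary of $W$, are exactly the equivalence classes.

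For $m=1$ this is the fan of [MR], since the maximal cones agree.

The main result uses the recursively regular subdivisions of Jaume and Rote [JR]: subdivide regularly, subdivide each cell regularly, and continue. We count the rounds by the *regularity depth* $\operatorname{rd}(K)\in\mathbb N\cup\{\infty\}$ of a convex set $K\subset W$, defined as follows.

- $\operatorname{rd}(K)=0$ if $K$ lies in one cone of $\Sigma(I)$.
- $\operatorname{rd}(K)\le d+1$ if there is a convex function $\phi$ on $K$, affine on $K\cap C$ for each $C\in\Sigma(I)$, such that $\operatorname{rd}(K')\le d$ for every convex $K'\subset K$ on which $\phi$ is affine.

This number is monotone in $K$. It depends only on the restriction of $\sim$ to $K$, because the nonempty sets $K\cap C$ are the closures in $K$ of the classes of that restriction. Put $\operatorname{rd}\Sigma(I)=\operatorname{rd}(W)$. The fan is regular exactly when this is at most $1$, and recursively regular exactly when it is finite.

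**Theorem B.** Let $R\neq0$ be Noetherian.

1. If $m\le3$, then every $\Sigma(I)$ is recursively regular, and $\operatorname{rd}\Sigma(I)\le\dim R+m+1$.
2. For every $m$ and every integer $0\le d\le\dim R+m$, there are $n$ and $I$ with $\operatorname{rd}\Sigma(I)\ge d+1$.
3. If $m\ge4$, the fan of
$$I=\langle\, t_3-t_1-t_2,\ \ t_4-t_1-t_2-t_1t_2\,\rangle$$
has seven maximal cones, and every convex function that is linear on each of them is linear. Hence $\operatorname{rd}\Sigma(I)=\infty$.

Therefore
$$\sup_{n,\,I}\ \operatorname{rd}\Sigma(I)=\begin{cases}\dim R+m+1,& m\le3,\\ \infty,& m\ge4.\end{cases}$$

In particular, all the fans $\Sigma(I)$ are regular if and only if $m=0$ and $R$ is Artinian. In the setting of [MR] the optimal bound is $\dim R+2$. In the $p$-adic case motivating that paper, where $R=\mathbb Z$ and $p-t\in I$, it is $2$ (Example 7.2).

The proof of Theorem A follows the usual standard basis method [St, BT, MR, MRW]. For Theorem B we attach a module to each wall of the fan. The multiplicities of these modules in a fixed codimension are balanced, apart from a defect that needs at least three local variables. Each codimension then gives one round of regular subdivision.

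## 2. Proof of Theorem A

Put $N=m+n$ and identify monomials with their exponents in $\mathbb Z^N$. A *term* is a monomial times an element of $R$. A *term ideal* or *term module* is one generated by terms; it contains every term of each of its elements. By Dickson's lemma:

**(D)** Any set of monomials of bounded $x$-degree has a finite subset such that every member of the set is a $t$-monomial multiple of a member of the subset.

In particular, initial forms exist. Call $w\in W$ *interior* if all $u_i<0$, and *generic* if its coordinates are linearly independent over $\mathbb Q$. A generic weight defines a monomial order, in which the monomials of bounded $x$-degree form a decreasing sequence. The leading terms of the elements of $I$ generate the *leading ideal* in $R[t,x]$.

**Division.** Fix a generic weight and finitely many $x$-homogeneous $g_i$ with leading terms $a_i\mu_i$. Put $L=\langle a_i\mu_i\rangle$. Given $f$, run through the monomials in decreasing order. If the current term $c\mu$ is nonzero and lies in $L$, write $c=\sum_{\mu_i\mid\mu}b_ia_i$ and subtract $\sum b_i(\mu/\mu_i)g_i$. Every coefficient stabilizes. We obtain $f=\sum q_ig_i+r$, where $q_i\in S[x]$ and no nonzero term of $r$ lies in $L$.

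**There are finitely many leading ideals.** Suppose that generic orders $\succ_1,\succ_2,\dots$ have distinct leading ideals. Passing to a subsequence, we may assume that the comparison of any two monomials is eventually constant. The limit is a monomial order $\succ$ with $t_i\prec1$. By (D), every $f\ne0$ has a $\succ$-leading term, which is also its $\succ_k$-leading term for large $k$.

Choose finitely many $x$-homogeneous $g_i\in I$ whose leading terms generate the $\succ$-leading ideal $L$. For large $k$ they have the same leading terms for $\succ_k$. Divide any $f\in I$ by the $g_i$ using $\succ_k$. The remainder lies in $I$ and has no nonzero term in $L$, so it is zero. Hence the $\succ_k$-leading ideal is $L$ for all large $k$, a contradiction.

**One maximal cone.** Fix a generic $w^0$, with order $\succ$ and leading ideal $L$. Choose $x$-homogeneous $g_i\in I$ whose leading terms $a_i\mu_i$ generate $L$. After dividing their tails, we may assume that no other nonzero term of any $g_i$ lies in $L$. Set
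$$C=\{w\in W: w\cdot\mu_i\ge w\cdot\nu\ \text{ for all } i \text{ and all }\nu\in\operatorname{supp}g_i\}.$$
By (D) this is a rational polyhedral cone with $w^0$ in its interior. For $w\in C$ we claim:

(a) $\operatorname{in}_wI=\langle \operatorname{in}_wg_i\rangle$.

(b) The leading term of every nonzero element of $\operatorname{in}_wI$ lies in $L$.

Divide $f\in I$ by the $g_i$; the remainder is zero. The step at a monomial $\mu$ changes only terms of $w$-weight at most $w\cdot\mu$. Thus $\deg_wq_i+\deg_wg_i\le\deg_wf$, which proves (a).

Now let $c\mu$ be the leading term of $\operatorname{in}_wf$. By induction, all steps before $\mu$ occur in $w$-weight less than $\deg_w f$, so they do not change $c\mu$. When $\mu$ is reached, the current element of $I$ has leading term $c\mu$. Hence $c\mu\in L$. Every nonzero $w$-homogeneous component of an element of $\operatorname{in}_wI$ has the form $\operatorname{in}_wf$ with $f\in I$, so (b) follows.

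Suppose that $w\in C$, $w'\in W$ and $\operatorname{in}_{w'}I=\operatorname{in}_wI$. By (b), the leading term of $\operatorname{in}_{w'}g_i$ is $a_i\mu_i$, so $w'\in C$. The element $\operatorname{in}_{w'}g_i-\operatorname{in}_wg_i$ of $\operatorname{in}_wI$ has no nonzero term in $L$, so it vanishes. Together with (a), this shows that the class of $w$ consists of the points of $C$ at which the same defining inequalities, including $u_i\le0$, are equalities. This set is the relative interior of a face of $C$.

**The fan property.** The cone $C$ is the closure of the class of $w^0$, so it is determined by $L$. There are finitely many such cones. They cover the generic weights, and hence all of $W$. Thus $\Sigma(I)$ is the set of their faces.

Given two cones of $\Sigma(I)$, take $w$ in the relative interior of their intersection. In either cone, the smallest face containing $w$ contains the intersection and is the closure of the class of $w$. So the intersection is a face of both. ∎

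For interior $w$ the initial forms are polynomials, and from now on we regard $\operatorname{in}_wI$ as an ideal of $R[t,x]$. The two versions determine each other by extension and contraction.

Call a cone $\tau$ *interior* if it contains an interior weight. Write $\operatorname{in}_\tau I$ for the initial ideal on its relative interior, and put $\Lambda_\tau=\tau^\perp\cap\mathbb Z^N$. By (a), $\operatorname{in}_\tau I$ is graded by $\mathbb Z^N/\Lambda_\tau$. For interior $w$, any $\lambda\in\mathbb R^N$ and small $\varepsilon>0$, we have
$$\operatorname{in}_{w+\varepsilon\lambda}I=\operatorname{in}_\lambda\operatorname{in}_wI.\tag{1}$$
Indeed, the left side is constant for small $\varepsilon$. By (D), each $f$ satisfies $\operatorname{in}_{w+\varepsilon\lambda}f=\operatorname{in}_\lambda\operatorname{in}_wf$ for small $\varepsilon$. This gives $\supset$. Applying (a) to a maximal cone containing $w$ and $w+\varepsilon\lambda$ gives $\subset$.

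## 3. Wall modules

A *chamber* is a maximal cone. A *wall* is an interior cone of codimension one. Choose $D$ such that all the ideals $\operatorname{in}_\tau I$ are generated in $x$-degree at most $D$. Put
$$A=R[t],\qquad F=\bigoplus_{|\alpha|\le D}Ax^\alpha,\qquad J_\tau=F\cap\operatorname{in}_\tau I.$$
By (1), $J_\tau$ is a term module if and only if $\tau$ is a chamber.

The *term primes* of $A$ are the ideals
$$\mathfrak P=\mathfrak pA+\langle t_i:i\notin\sigma\rangle,\qquad \mathfrak p\in\operatorname{Spec}R,\quad \sigma\subset\{1,\dots,m\}.$$
Their heights are at most $\dim A=\dim R+m$. A subscript $(\mathfrak P)$ means that we invert the terms outside $\mathfrak P$. A subscript $\mathfrak P$ means ordinary localization.

A finitely generated $\mathbb Z^N$-graded $A$-module has a finite filtration whose factors are shifted quotients of $A$ by term primes. Its associated primes are therefore term primes. For such a module, the localizations at $(\mathfrak P)$ and at $\mathfrak P$ vanish simultaneously.

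Let $X$ be a submodule, not necessarily graded, of a $\mathbb Z^N$-graded module. For $Y\subset\mathbb Z^N$, let $X_Y$ be the set of elements of $X$ supported on $Y$. The top $\lambda$-components of the elements of $X$ span a module $\operatorname{in}_\lambda X\cong\bigoplus_cX_{\lambda\le c}/X_{\lambda<c}$. If $X$ is graded by $\mathbb Z^N/\mathbb Z\gamma$, with $\gamma$ primitive, define
$$P(X)=\bigoplus_{\mu\in\mathbb Z^N}\frac{X_{\mu+\mathbb Z\gamma}}{X_{\mu-\mathbb N\gamma}+X_{\mu+\gamma+\mathbb N\gamma}}.$$
Changing the sign of $\gamma$ only shifts the grading. We use three properties.

- $P(X)=0$ if and only if $X$ is $\mathbb Z^N$-graded.
- If $X$ is a finitely generated $A$-module, then $P(X)$ is a finitely generated $\mathbb Z^N$-graded $A$-module. Indeed, it is generated by the copies of the homogeneous generators of $X$, one for each $\mu$ on the corresponding line. All but finitely many of these copies are zero.
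- Both $P$ and $\operatorname{in}_\lambda$ commute with inverting terms of $A$.

For a wall $\omega$ with primitive normal $\gamma_\omega$, its *wall module* is $P_\omega=P(J_\omega)$. It is nonzero. Write $\ell$ for length, and put $e_{\mathfrak P}(\omega)=\ell_{A_\mathfrak P}((P_\omega)_\mathfrak P)$.

## 4. Balancing

Fix an interior cone $\tau$ of codimension two and an integral point $w=(u,v)$ in its relative interior. Put $\Lambda=\Lambda_\tau$ and $J=J_\tau$.

Orient the plane $\operatorname{Hom}(\Lambda,\mathbb R)=\mathbb R^N/\operatorname{span}\tau$. For a rational ray $r$ in this plane, let $\gamma_r\in\Lambda$ be the primitive vector that vanishes on $r$ and is positive just after $r$. The walls $\omega\supset\tau$ give finitely many such rays, and we orient the $\gamma_\omega$ in this way. By (1), $\operatorname{in}_rJ=J_\omega$ on the ray of $\omega$, and $\operatorname{in}_rJ$ is a term module on all other rays.

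**Lemma 4.1.** Let $\Pi$ be a coset of $\Lambda$, let $E=\bigoplus_{\mu\in\Pi}E_\mu$ be an $R$-module of finite length, and let $X\subset E$ be a submodule. Put $p_r=\ell(P(\operatorname{in}_rX))$. Then $\sum_rp_r\gamma_r=0$. Moreover, if $\lambda\in\mathbb Z^N$ is nonzero on $\Lambda$, then
$$\sum_{j\in\mathbb Z}\ell\big(X/(X_{\lambda\le j}+X_{\lambda>j})\big)\le\sum_rp_r\,|\lambda\cdot\gamma_r|.\tag{2}$$

*Proof.* For a submodule $Y$ of a $\mathbb Z$-graded module of finite length, summation by parts gives
$$\sum_jj\,\ell(Y_{\le j}/Y_{<j})-\sum_jj\,\ell(Y_{\ge j}/Y_{>j})=\sum_j\ell\big(Y/(Y_{\le j}\oplus Y_{>j})\big).\tag{3}$$
For generic $\xi$, put $g(\xi)=\sum_\mu\ell((\operatorname{in}_\xi X)_\mu)\,\mu$. Apply (3) to $\operatorname{in}_rX$ on each line parallel to $\gamma_r$. It shows that $g$ jumps by $p_r\gamma_r$ when $\xi$ crosses $r$. Going once around the origin proves the first claim.

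By (3) again, the left side of (2) equals $\lambda\cdot(g(\xi_+)-g(\xi_-))$, where $\xi_\pm$ are generic and close to $\pm\lambda$. Adding the jumps along a half turn gives (2). ∎

**Lemma 4.2.** Let $\mathfrak P$ be a term prime. Suppose that $J_{(\mathfrak Q)}$ is a term module for every term prime $\mathfrak Q\subsetneq\mathfrak P$. Then $e_\mathfrak P(\omega)$ is finite for every wall $\omega\supset\tau$, and
$$\sum_{\omega\supset\tau}e_\mathfrak P(\omega)\,\gamma_\omega=0.$$

*Proof.* Let $\mathfrak P$ correspond to $(\mathfrak p,\sigma)$, and localize $R,A,F,J$ at $\mathfrak p$. Put $\bar J=F\cap J_{(\mathfrak P)}$. Let $L^-$ be the largest term module in $\bar J$, and $L^+$ the smallest term module containing $\bar J$.

We claim that a power of $\mathfrak P$ kills $L^+/L^-$. Let $f\in L^+$ be a term, and let $\mathfrak Q$ be a minimal prime of the term ideal $(L^-:f)$. Terms outside $\mathfrak P$ are nonzerodivisors on $F/L^-$, so $\mathfrak Q\subset\mathfrak P$. Suppose the inclusion is strict. Then $\bar J_{(\mathfrak Q)}=J_{(\mathfrak Q)}$ is a term module, so it contains $f$. Thus $sf\in\bar J$, and hence $sf\in L^-$, for some term $s\notin\mathfrak Q$. This contradicts $(L^-:f)\subset\mathfrak Q$ and proves the claim.

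Set
$$E=L^+/L^-,\qquad X=\bar J/L^-\subset E.$$
Since $L^-$ is a term module, $\operatorname{in}_rX=(\operatorname{in}_r\bar J)/L^-$ and $P(\operatorname{in}_rX)=P(\operatorname{in}_r\bar J)$. The latter module is killed by a power of $\mathfrak P$. Its length $e_r$ at $\mathfrak P$ equals $e_\mathfrak P(\omega)$ on the ray of a wall $\omega$, and is zero on other rays.

Only finitely many rays have $P(\operatorname{in}_r\bar J)\ne0$. To see this, note that $\bar J$ is the part of $x$-degree at most $D$ of the ideal
$$(\operatorname{in}_\tau I)_{\mathfrak p}:\Big(\prod_{i\in\sigma}t_i\Big)^\infty.$$
This ideal is $x$-homogeneous and $w$-homogeneous, so it is the $w$-initial ideal of its extension to $R_\mathfrak p[[t]][x]$. By Theorem A and (1), there are finitely many modules $\operatorname{in}_r\bar J$. One that occurs for two linearly independent rays is a term module.

Let $n_\sigma(T)$ be the number of $\beta\in\mathbb N^\sigma$ with $u\cdot\beta\ge-T$. It is asymptotic to a positive constant times $T^{|\sigma|}$. A filtration by term primes gives
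$$\ell_R\big(P(\operatorname{in}_rX)_{w\ge-T}\big)=(e_r+o(1))\,n_\sigma(T)\qquad(T\to\infty).\tag{4}$$
The weight $w$ is constant on each coset $\Pi$ of $\Lambda$, and $E_{w\ge -T}$ has finite length. Apply Lemma 4.1 to each $X_\Pi\subset E_\Pi$ of weight at least $-T$. Add the resulting identities, divide by $n_\sigma(T)$, and let $T\to\infty$. ∎

**Lemma 4.3.** Let $\mathfrak Q$ be the term prime corresponding to $(\mathfrak q,\rho)$, and put $J'=J_{(\mathfrak Q)}$. Suppose that $(P_\omega)_\mathfrak Q=0$ for all walls $\omega\supset\tau$. Then there is a term module $L$ with $\operatorname{in}_\lambda J'=L$ for all $\lambda$ that are nonzero on $\Lambda$. If $J'$ is not a term module, then $\Lambda\subset\mathbb Z^\rho$ and $|\rho|\ge3$.

*Proof.* Each $(J_\omega)_{(\mathfrak Q)}$ is a term module. By (1), it equals $(J_C)_{(\mathfrak Q)}$ for both adjacent chambers $C$. Going around $\tau$ proves the first claim.

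Suppose $\Lambda\not\subset\mathbb Z^\rho$. Then the exponent $\lambda$ of some variable that has not been inverted is nonzero on $\Lambda$. Grade by $\lambda$, so that all degrees are nonnegative. We prove by induction on $j$ that $L_j\subset J'$ and that $f_j\in L$ for all $f\in J'$.

By induction, the components of $f$ of degree less than $j$ lie in $J'$. Subtracting them gives $f_j\in\operatorname{in}_{-\lambda}J'=L$. Next, every nonzero element of $L_j$ is the top component of an element of $J'$, whose lower components lie in $J'$. So $L_j\subset J'$. This proves $J'=L$.

Finally, suppose $\Lambda\subset\mathbb Z^\rho$. The lattice $\Lambda$ has rank two and is orthogonal to $u$, whose entries are nonzero. Hence $|\rho|\ge3$. ∎

These lemmas suffice for $m\le2$. A reader interested only in the setting of [MR] can go directly to Section 6.

## 5. Three local variables

For $m=3$, the exceptional case of Lemma 4.3 comes from a curve. The curve forces three half-hyperplanes to appear in the fan.

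**Proposition 5.1.** In the situation of Lemma 4.3, let $m=3$ and suppose that $J_{(\mathfrak Q)}$ is not a term module. Then $\operatorname{span}\tau=\mathbb Ru\times\mathbb R^n$, and the function
$$\psi_u(u',v')=\max_{1\le i\le3}\ u_i'/u_i$$
is linear on every cone of $\Sigma(I)$.

*Proof.* Shrinking $\mathfrak Q$, we may assume that it is minimal among the term primes for which $J_{(\mathfrak Q)}$ is not a term module. By Lemma 4.3, $\mathfrak Q=\mathfrak qA$ and $\Lambda=u^\perp\cap\mathbb Z^3$. This gives the first claim. Write
$$F'=F_{(\mathfrak Q)},\qquad L=\bigoplus_\alpha\mathfrak a_\alpha[t^{\pm1}]\,x^\alpha,$$
with ideals $\mathfrak a_\alpha\subset R_\mathfrak q$. Let $\kappa$ be the residue field of $R_\mathfrak q$.

*Step 1: $J'\subset L$.* By minimality, the construction in Lemma 4.2 applies with $\mathfrak P=\mathfrak Q$. It gives $X\subset E=L^+/L^-$, with all $e_r=0$. Since $L^-\subset L$, there is a graded map $\pi:E\to F'/L$.

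Let $\lambda$ be the exponent of $t_1$, which is nonzero on $\Lambda$. Consider the map sending $f\in X$ to the component of $\pi(f)$ of $\lambda$-degree $j$. It kills $X_{\lambda>j}$. It also kills $X_{\lambda\le j}$, because $\operatorname{in}_\lambda J'=L$. So for each coset $\Pi$, the length of $\pi(X_\Pi)$ is at most the left side of (2) for $X_\Pi$. By (2) and (4),
$$\ell\big(\pi(X)_{w\ge-T}\big)=o(T^3).$$
If $\pi(X)\ne0$, take a nonzero $w$-homogeneous $y\in\pi(X)$. The elements $t^\beta y$ are nonzero and have distinct lexicographic leading monomials. This forces growth of order at least $T^3$. Hence $\pi(X)=0$, so $J'\subset L$.

*Step 2: the module $M=L/J'$.* It is nonzero. It is killed by a power of $\mathfrak q$, since $L\subset L^+_{(\mathfrak Q)}$. A minimal prime of $M$ therefore corresponds to a $u$-homogeneous prime $\bar\eta$ of $\kappa[t^{\pm1}]$. We show that $\bar\eta$ has height two. It is homogeneous and contains no $t_i$, so it is not maximal. Its height is thus at most two.

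Generate $L$ by terms $b_i$ free of $t$. Let $\lambda$ be nonzero on $\Lambda$. The module $J'$ is graded by $x$-exponents, and $\operatorname{in}_\lambda J'=L\supset J'$. So in $M$ there are relations $b_i=\sum_jc_{ij}b_j$, where all terms of the $c_{ij}\in R_\mathfrak q[t^{\pm1}]$ have negative $\lambda$-weight. The element $\det(\delta_{ij}-c_{ij})$ kills $M$ and has $\lambda$-initial form $1$.

In particular $\bar\eta\ne0$. If $\bar\eta$ had height one, it would be generated by a homogeneous $g$ with at least two terms. Choose $\lambda$, nonzero on $\Lambda$, that is maximal on an edge of the Newton polytope of $g$. No multiple of $g$ has $\lambda$-initial form $1$, a contradiction.

*Step 3: lifting $\bar\eta$ to an associated prime.* Let $\hat R$ be the completion of $R_\mathfrak q$. By Cohen's theorem it is a quotient of a complete regular local ring $(R_0,\mathfrak m)$. Put $S_0=R_0[[t]]$, $A_0=R_0[t]$ and $c=\dim R_0+2$. Let $Q$ be the part of $x$-degree at most $D$ of $\hat R[[t]][x]/I\hat R[[t]][x]$. It is a finite $S_0$-module.

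Every integral interior weight $w'$ filters $Q$, and
$$\operatorname{gr}_{w'}Q=(F/J_{w'})\otimes_R\hat R.\tag{5}$$
To verify this, work modulo the terms of weight less than $j$. The image of $I_{\le D}$ is then spanned by finitely many monomial multiples of generators of $I$, inside a finite free $R$-module. Its intersection with the summand of weight $j$ is the weight $j$ part of $J_{w'}$. This description commutes with flat base change.

Let $\eta\subset A_0$ be the preimage of $\bar\eta$. It has height $c$ and contains no $t_i$. There is an exact sequence
$$0\to M_\eta\to(\operatorname{gr}_wQ)_\eta\to\bigoplus_\alpha(\hat R/\mathfrak a_\alpha\hat R)\otimes_{R_0}(A_0)_\eta\to0.$$
The left term is nonzero of finite length. The right term has projective dimension at most $c-2$. Consequently
$$\operatorname{Ext}^i_{A_0}(\operatorname{gr}_wQ,A_0)_\eta\ \text{ is nonzero for } i=c\text{ and zero for } i=c\pm1.\tag{6}$$

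We use the standard Rees construction. Put
$$\tilde S=S_0[h,t_1h^{u_1},t_2h^{u_2},t_3h^{u_3}],\qquad\tilde Q=\bigoplus_jQ_{w\le j}\,h^j.$$
The ring $\tilde S$ is Noetherian, $\tilde Q$ is a finite module over it, and $h$ is a nonzerodivisor on both. Modulo $h$ they become $A_0$ and $\operatorname{gr}_wQ$. After inverting $h$ they become $S_0[h^{\pm1}]$ and $Q[h^{\pm1}]$. The preimage $\tilde\eta\subset\tilde S$ of $\eta$ has height $c+1$. With $\mathcal E^i=\operatorname{Ext}^i_{\tilde S}(\tilde Q,\tilde S)$, there is a long exact sequence
$$\cdots\to\mathcal E^i\xrightarrow{h}\mathcal E^i\to\operatorname{Ext}^i_{A_0}(\operatorname{gr}_wQ,A_0)\to\mathcal E^{i+1}\xrightarrow{h}\cdots.$$
By (6) and Nakayama's lemma, $\mathcal E^{c+1}_{\tilde\eta}=0$. It follows from (6) that $\mathcal E^c_{\tilde\eta}\ne0$ and that $h$ acts injectively on it.

Take a minimal prime $\tilde{\mathfrak c}\subset\tilde\eta$ of $\mathcal E^c$. It is homogeneous and does not contain $h$. The ring $\tilde S_{\tilde{\mathfrak c}}$ is regular of dimension at most $c$, and $\mathcal E^c_{\tilde{\mathfrak c}}\neq0$. By the Auslander–Buchsbaum formula, its dimension is $c$ and $\tilde{\mathfrak c}\in\operatorname{Ass}\tilde Q$. Writing $\tilde{\mathfrak c}[h^{-1}]=\mathfrak c[h^{\pm1}]$, we obtain
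$$\mathfrak c\in\operatorname{Ass}_{S_0}Q,\qquad\dim S_0/\mathfrak c=1,\qquad\operatorname{in}_u\mathfrak c\subset\eta.$$
In particular, no $t_i$ lies in $\mathfrak c$.

*Step 4: initial ideals of $\mathfrak c$.* The normalization of the complete one-dimensional domain $S_0/\mathfrak c$ is a discrete valuation ring $V$, finite over $S_0/\mathfrak c$. Let $q_i>0$ be the valuation of $t_i$. For $u'\in\mathbb Z_{<0}^3$, let $\Theta$ be the set of indices maximizing $|u_i'|/q_i$.

Let $\zeta\ne\langle\mathfrak m,t\rangle$ be a prime of $A_0$ containing $\operatorname{in}_{u'}\mathfrak c$. We claim that $t_j\in\zeta$ exactly when $j\notin\Theta$, and that $\zeta$ is not a term prime if $|\Theta|\ge2$.

A power of $\mathfrak m$ lies in $\mathfrak c+\langle t\rangle$, hence in $\operatorname{in}_{u'}\mathfrak c$. So $\mathfrak m\subset\zeta$. Take $i\in\Theta$ and $j\ne i$. The monomials $a=t_j^{|u_i'|}$ and $b=t_i^{|u_j'|}$ have equal $u'$-weight, and $a/b\in V$. Clear denominators in an integral equation for $a/b$ and take the initial form. This gives
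$$a^k+r_1a^{k-1}b+\dots+r_kb^k\in\zeta,\qquad r_1,\dots,r_k\in R_0.\tag{7}$$
If $j\notin\Theta$, then $a/b$ has positive valuation, so a power of it lies in the maximal ideal of $S_0/\mathfrak c$. We can then take $r_1,\dots,r_k\in\mathfrak m$, and hence $t_j\in\zeta$. If $t_i\in\zeta$ for some $i\in\Theta$, then (7) puts every $t_j$ in $\zeta$, which was excluded. Finally, for distinct $i,j\in\Theta$, the term $a^k$ of (7) is not in $\zeta$. This proves the claim.

Taking $u'=u$ and $\zeta=\eta$ shows that $(q_1,q_2,q_3)$ is a positive multiple of $-u$.

*Step 5: conclusion.* Let $w'=(u',v')$ be an integral interior weight at which the maximum defining $\psi_u$ is attained at least twice. Choose $z\in Q$ with annihilator $\mathfrak c$. Give $S_0z$ the filtration induced from $Q$, and put $G=\operatorname{gr}_{w'}(S_0z)\subset\operatorname{gr}_{w'}Q$.

The filtration is separated by Krull's intersection theorem, and $S_0z$ has infinite length. So $G$ has infinite length, and it has a minimal prime $\zeta\ne\langle\mathfrak m,t\rangle$. Since $\operatorname{in}_{u'}\mathfrak c$ kills $G$, Step 4 shows that $\zeta$ is not a term prime. But $\zeta$ is associated to $\operatorname{gr}_{w'}Q$. By (5), $J_{w'}$ is not a term module.

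Rational points are dense in the corner locus of $\psi_u$. Hence this locus meets the interior of no chamber, and $\psi_u$ is linear on each chamber. ∎

## 6. Proof of Theorem B(1)

Let $m\le3$. Write $\operatorname{codim}P_\omega$ for the least height of a prime in the support of $P_\omega$. It is finite and at most $\dim R+m$.

**Proposition 6.1.** Let $K$ be a convex union of chambers, with interior $K^\circ$. Suppose that $\operatorname{codim}P_\omega\ge k$ for every wall $\omega$ meeting $K^\circ$. Then there is a convex function on $K$, linear on each chamber, that bends along every such wall with $\operatorname{codim}P_\omega=k$.

*Proof.* We consider only cones meeting $K^\circ$. Given weights $e(\omega)\ge0$ on the walls, define the *defect* at a cone $\tau$ of codimension two to be $\sum_{\omega\supset\tau}e(\omega)\gamma_\omega$.

Along a generic path, add the vectors $e(\omega)\gamma_\omega$ of the walls crossed, each oriented in the direction of crossing. Under a generic homotopy this sum changes only by defects. If all defects vanish, these sums are therefore the gradients of a continuous piecewise linear function on $K$. It bends by $e(\omega)$ along $\omega$, so it is convex. This is the usual Maxwell–Cremona construction. It remains to find nonnegative weights without defects that are positive on the required walls.

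Start with
$$e(\omega)=\sum_{\operatorname{ht}\mathfrak P=k}e_\mathfrak P(\omega),$$
where $\mathfrak P$ runs over term primes. The sum is finite, and it is positive exactly when $\operatorname{codim}P_\omega=k$.

Suppose that the defect at $\tau$ is nonzero. By Lemma 4.2, $(J_\tau)_{(\mathfrak Q)}$ is not a term module for some term prime $\mathfrak Q$ of height less than $k$. All the wall modules around $\tau$ vanish at $\mathfrak Q$. By Lemma 4.3, $m=3$. This finishes the proof for $m\le2$.

For $m=3$, Proposition 5.1 shows that $\Sigma(I)$ refines the fan of linearity of $\psi_u$. That fan has three walls, which we call *legs*. They meet along $Z=(\mathbb Ru\times\mathbb R^n)\cap W$, and $Z$ contains $\tau$. Finitely many sets $Z$ arise in this way. They are unions of cones, and their intersections with $K^\circ$ are convex and pairwise disjoint.

All cones of codimension two in a fixed $Z$ have the same defect. Indeed, slide a small circle around $Z$ along a segment in $Z\cap K^\circ$. During this homotopy the circle meets no cone with nonzero defect.

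The common defect lies in the plane $Z^\perp$. The oriented normals of the three legs positively span this plane. We can therefore cancel the defect along $Z$ by adding a constant nonnegative weight on each leg. This changes no other defect, since a loop around any other cone of codimension two crosses each leg equally often in both directions. Doing this for each $Z$ gives the required weights. ∎

Apply the proposition with $K=W$ and $k=0$. Each maximal domain of linearity of the resulting function is a convex union of chambers. Every wall meeting its interior has $\operatorname{codim}P_\omega\ge1$. Any convex set on which the function is affine lies in one such domain.

Repeat on each domain with $k=1,2,\dots$. After $1+\max_\omega\operatorname{codim}P_\omega$ rounds, every domain is a single chamber. This number is finite and at most $\dim R+m+1$. ∎

## 7. Proof of Theorem B(2)

Let $B$ be a Noetherian ring, and let $Q$ be a $B$-module with generators $z_1,\dots,z_n$. Let $I_Q\subset B[x]$ be generated by $\langle x\rangle^2$ and the forms $\sum b_ix_i$ with $\sum b_iz_i=0$. We consider its fan with no local variables.

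A weight $v\in\mathbb R^n$ defines a filtration $Q_{\le c}=\sum_{v_i\le c}Bz_i$. The linear part of $\operatorname{in}_vI_Q$ is the kernel of the map $B^n\to\operatorname{gr}_vQ$ that sends the $i$th basis vector to the class of $z_i$ in degree $v_i$. Two weights are equivalent exactly when these kernels agree. The equivalence relation does not change if $Q$ is regarded as a module over a ring surjecting onto $B$.

**Proposition 7.1.** If $B$ has a chain of primes $\mathfrak p_0\subsetneq\dots\subsetneq\mathfrak p_d$, then there is a module $Q$ with generators such that $\operatorname{rd}(K)\ge d+1$ for every convex neighbourhood $K$ of $0$.

*Proof.* Replace $B$ by the domain $B/\mathfrak p_0$. For $d=0$, take $Q=B$ and $z_1=z_2=1$. The fan has the wall $v_1=v_2$.

Let $d\ge1$, and choose $0\ne a\in\mathfrak p_1$. Let $Q'$ be the module given by induction over $B/\mathfrak p_1$. Write $Q'=G/H$, where $G$ is free over $B$ and its basis vectors $\epsilon_i$ map to the chosen generators. Note that $aG\subset H$. Choose finitely many generators $r_j$ of $H$.

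Put $Q=G\oplus G$, with four blocks of generators:
$$1:\ (\epsilon_i,0);\qquad 2:\ (0,\epsilon_i),\ (0,r_j);\qquad 3:\ (\epsilon_i,\epsilon_i);\qquad 4:\ (\epsilon_i,a\epsilon_i).$$
Their spans $U_1,\dots,U_4$ satisfy
$$U_1+U_3=U_2+U_4=Q,\qquad U_1\cap U_4=U_2\cap U_3=0.\tag{8}$$

Let $\phi$ be convex on $K$ and affine on the intersection of $K$ with each cone. Subtract $\phi(0)$, and extend $\phi$ by homogeneity to a convex function on the whole weight space. For $Z\subset\{1,2,3,4\}$, let $\theta(Z)$ be the value of $\phi$ at the weight that is $-1$ on the blocks in $Z$ and $0$ elsewhere. For distinct $i,j\notin Z$, put
$$\Delta(ij|Z)=\theta(Z\cup i)+\theta(Z\cup j)-\theta(Z)-\theta(Z\cup ij).$$

Classes depend only on the ordering of the weights. So the weights for $Z$ and $Z\cup ij$ lie in a common cone, and convexity gives $\Delta(ij|Z)\ge0$. Suppose that the images of $U_i$ and $U_j$ in $Q/\sum_{k\in Z}U_k$ intersect in zero. When blocks $i,j$ have weights above $Z$ and below the remaining blocks, their relative order then does not affect the class. In that case all four weights lie in one cone, and $\Delta(ij|Z)=0$.

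Expanding the definitions gives the identity
$$\Delta(13|24)+\Delta(24|13)+\Delta(14|\emptyset)+\Delta(23|\emptyset)=\Delta(23|14)+\Delta(14|23)+\Delta(13|\emptyset)+\Delta(24|\emptyset).$$
This identity is known from the theory of conditional independence. Up to relabelling, it is the obstruction to submodularity in [HMSSW, §2]. By (8), the left side is zero. Hence $\Delta(23|14)=0$.

Now give blocks 1 and 4 the weight $c_0$, block 2 a vector of weights $y$, and block 3 the weight $c$. Let $\Omega$ be the region $c_0\le\min(c,\min_iy_i)$. We claim that $\phi$ is linear on $\Omega$.

When the inequality is strict, lowering $c_0$ does not change the class. So on $\Omega$,
$$\phi=-c_0\,\theta(14)+\phi'(y,c),$$
where $\phi'$ is defined for all $(y,c)$ and is convex and positively homogeneous. Adding a constant to all weights also preserves classes, so $\phi'(-\mathbf 1,0)=\phi'(0,1)+\phi'(-\mathbf 1,-1)$. The equation $\Delta(23|14)=0$ therefore reads
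$$\phi'(0,1)+\phi'(0,-1)=0.$$
Subadditivity now gives $\phi'(y,c)=\phi'(y,0)+c\,\phi'(0,1)$. The weights with $c_0<c<\min_iy_i$ are all equivalent, because $U_1+U_3=Q$. Thus $\phi'$ is linear for $c<\min_iy_i$, and hence everywhere. This proves the claim.

For small $\varepsilon>0$, consider the following slice of $K\cap\Omega$. Take $c_0=-2\varepsilon$ and $c=\varepsilon$. Give each $(0,r_j)$ the weight $-\varepsilon$, and let the weights of the $(0,\epsilon_i)$ vary in $(-\varepsilon,\varepsilon)$. On this slice $Q_{\le-\varepsilon}=G\oplus H$, so the equivalence relation is that of $Q'$. By induction, the slice has regularity depth at least $d$. Every admissible $\phi$ is affine on it, so $\operatorname{rd}(K)\ge d+1$. ∎

Apply the proposition to $B=R[[t_1,\dots,t_m]]$, which has dimension at least $\dim R+m$. On the face $u=0$ of $W$, the relation $\sim$ for $I_Q$ is exactly the relation just studied. Monotonicity of $\operatorname{rd}$ proves Theorem B(2). ∎

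**Example 7.2.** Let $a$ be a nonzero nonunit of a domain $B$. Take $G=B$ and omit the generators $r_j$. The resulting ideal is
$$\langle x_1+x_2-x_3,\ x_1+ax_2-x_4\rangle+\langle x\rangle^2.$$
As above, every convex function that is linear on the cones is linear on the region $v_1=v_4<\min(v_2,v_3)$. Since $B/aB\ne0$, the two halves $v_2<v_3$ and $v_3<v_2$ of this region lie in different classes. So the fan is not regular. This applies to $(B,a)=(\mathbb Z,2)$, and to $(k[[t]],t)$ for any field $k$.

It also applies to $B=\mathbb Z[[t]]/\langle p-t\rangle=\mathbb Z_p$ and $a=p$, giving a non-regular fan with $R=\mathbb Z$, $m=1$ and $p-t\in I$. For every ideal of this kind, $p$ lies in all interior initial ideals and so kills all wall modules. Only the rounds $k=1,2$ of Section 6 are then needed. The optimal bound in this case is therefore $2$.

## 8. Proof of Theorem B(3)

This example was suggested by Fink's description of Chow polytopes through tropical varieties [F]. The verification is direct.

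Let $\{i,j\}=\{1,2\}$ and $\{k,l\}=\{3,4\}$. Put
$$f_3=t_3-t_1-t_2,\qquad f_4=t_4-t_1-t_2-t_1t_2,$$
$$g_j=f_4-(1+t_j)f_3=t_4-t_3-t_jt_3+t_j^2.$$
Consider the following seven open regions of interior weights.

| Region | Inequalities | Generators of $I$ | Initial ideal |
|---|---|---|---|
| $O$ | $\min(u_3,u_4)>\max(u_1,u_2)$ | $f_3,\ f_4$ | $\langle t_3,t_4\rangle$ |
| $C_{ik}$ | $u_i>\max(u_j,u_l)$ and $u_k>\max(u_l,2u_j)$ | $f_l,\ g_j$ | $\langle t_i,t_k\rangle$ |
| $D_i$ | $u_i>u_j$ and $2u_j>\max(u_3,u_4)$ | $f_3,\ g_j$ | $\langle t_i,t_j^2\rangle$ |

Each pair generates $I$, since $1+t_j$ is a unit. In each row the two initial forms are coprime monomials up to sign. By Buchberger's product criterion they generate the initial ideal.

The regions contain all generic weights. Indeed, label the indices so that $u_i>u_j$ and $u_k>u_l$. If $u_l>u_i$, the weight lies in $O$. Otherwise it lies in $C_{ik}$ or in $D_i$, according as $u_k>2u_j$ or $u_k<2u_j$. The seven ideals are distinct, so the closures of the regions are the chambers.

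Let $\phi$ be convex and linear on each chamber. Write $\nabla(X)$ for its gradient on the region $X$, and normalize so that $\nabla(O)=0$. The gradients on adjacent chambers differ by a multiple of the normal of their common wall. Let $\mathbf e_1,\dots,\mathbf e_4$ be the first four coordinate vectors.

1. The regions $O$ and $C_{ik}$ are adjacent along $u_k>u_l=u_i>u_j$. Thus $\nabla(C_{ik})=a_{ik}(\mathbf e_i-\mathbf e_l)$, and $a_{ik}\ge0$ by convexity.

2. The regions $C_{i3}$ and $C_{i4}$ are adjacent along $u_i>u_j>u_3=u_4>2u_j$, so $a_{i3}=a_{i4}$. The regions $C_{1k}$ and $C_{2k}$ are adjacent along $u_k>u_1=u_2>u_l$, so $a_{1k}=a_{2k}$. Hence all the $a_{ik}$ equal one number $a\ge0$.

3. The regions $C_{ik}$ and $D_i$ are adjacent where $u_i>u_j$ and $2u_j=u_k>u_l$. So for both values of $k$,
$$\nabla(D_i)=a(\mathbf e_i-\mathbf e_l)+b_{ik}(2\mathbf e_j-\mathbf e_k).$$
Comparing the two expressions gives $b_{ik}=a$. Hence $\nabla(D_i)=a(\mathbf e_i+2\mathbf e_j-\mathbf e_3-\mathbf e_4)$.

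4. The regions $D_1$ and $D_2$ are adjacent along $2u_1=2u_2>\max(u_3,u_4)$, and $D_1$ lies on the side $u_1>u_2$. By convexity, $\nabla(D_1)-\nabla(D_2)$ is a nonnegative multiple of $\mathbf e_1-\mathbf e_2$. By item 3 it equals $-a(\mathbf e_1-\mathbf e_2)$.

Therefore $a=0$, and $\phi$ is linear. Since $W$ is not a single cone of the fan, $\operatorname{rd}\Sigma(I)=\infty$. ∎
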